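\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\filled}{\operatorname{Fill}}

\begin{document}

\title[Minimal sets of non-resonant torus homeomorphisms]{A Short Proof of the Classification of Minimal Sets of Non-Resonant Torus Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

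\begin{abstract}
For circle homeomorphisms with irrational rotation number, a proper minimal set is a Cantor set. Kwakkel found the counterpart for non-resonant homeomorphisms of the torus: either the domains complementary to a proper minimal set are disks and essential annuli, or the set is an extension of a Cantor set. We give a short proof of this theorem. It uses the elementary topology of curves on the torus and the radial squeezing of a disk, and it needs neither Moore's decomposition theorem nor a fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

By Poincar\'e's theory, an orientation preserving homeomorphism of $\T^1=\R/\Z$ with irrational rotation number has just one minimal set. This set is the whole circle or a Cantor set, and the examples of Denjoy~\cite{denjoy} realize the second possibility. Kwakkel~\cite{kwakkel} described what replaces this alternative in dimension two. The purpose of this paper is to give a short and elementary proof of his theorem.

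Let $p\colon\R^2\to\T^2=\R^2/\Z^2$ be the projection, let $f$ be a homeomorphism of $\T^2$ isotopic to the identity, and let $F$ be a lift of $f$. The \emph{rotation set}~\cite{mz} of $F$ consists of all limits of sequences
\[
\frac{F^{n_k}(z_k)-z_k}{n_k},\qquad z_k\in\R^2,\quad n_k\to\infty .
\]
If it is a single point $(\alpha,\beta)$ with $1,\alpha,\beta$ rationally independent, then $f$ is called \emph{non-resonant}, and we write $f\in\homeo_*(\T^2)$. Such a map has no periodic points, as these would contribute rational vectors.

A \emph{disk} or \emph{annulus} is open unless it is called closed, and an annulus is \emph{essential} if its core is not null-homotopic in $\T^2$. A connected set $Y\subset\T^2$ is \emph{bounded} if the components of $p^{-1}(Y)$ are bounded. A bounded continuum with connected complement is \emph{acyclic}. For a bounded continuum $\Lambda$, the smallest acyclic continuum containing $\Lambda$ is denoted $\filled(\Lambda)$.

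\begin{defn}[Extension of a Cantor set~\cite{kwakkel}]\label{defn_cantor}
A minimal set $\MM$ of $f\in\homeo_*(\T^2)$, with components $\{\Lambda_i\}$, is an \emph{extension of a Cantor set} if the $\Lambda_i$ are bounded, the acyclic continua $\filled(\Lambda_i)$ are pairwise disjoint, and there are $\widehat f\in\homeo_*(\T^2)$ and a continuous map $\phi\colon\T^2\to\T^2$ homotopic to the identity such that
\begin{enumerate}
\item[(i)] $\phi\circ f=\widehat f\circ\phi$, and
\item[(ii)] $\phi\big(\bigcup_i\filled(\Lambda_i)\big)$ is a Cantor minimal set of $\widehat f$.
\end{enumerate}
\end{defn}

\begin{thma}[Classification of minimal sets~\cite{kwakkel}]
Let $\MM\neq\T^2$ be a minimal set of $f\in\homeo_*(\T^2)$, and let $\{\Sigma_k\}$ be the components of $\T^2\setminus\MM$. Then one of the following holds:
\begin{enumerate}
\item[\textup{(I)}] every $\Sigma_k$ is a disk;
\item[\textup{(II)}] every $\Sigma_k$ is a disk or an essential annulus, and annuli occur;
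\item[\textup{(III)}] $\MM$ is an extension of a Cantor set.
\end{enumerate}
In case \textup{(III)}, $\phi$ can be chosen so that its point inverses are the sets $\filled(\Lambda_i)$ and the single points outside them.
\end{thma}

The proof in~\cite{kwakkel} treats trivial, essential and doubly essential domains separately, using recurrence, Brouwer's fixed point theorem, the Riemann mapping theorem and the rotation vector. In the last case it checks that the filled components form an upper semi-continuous decomposition and applies Moore's theorem~\cite{moore}. J\"ager, Kwakkel and Passeggi~\cite{jkp} extended the classification to all torus homeomorphisms. They develop a fill-in operation for domains and for continua, pass to maximal filled domains, and also rely on Moore's theorem. Passeggi and Xavier~\cite{px} treated surfaces of higher genus. They observed that if some closed disk meets $\MM$ while its boundary does not, then $\MM$ lies in finitely many disjoint disks~\cite[Section 2]{px}.

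We take our case distinction from this observation, and settle both cases by exhausting a complementary domain by compact subsurfaces. If there is no such disk, the holes of these subsurfaces can be filled inside the domain, which gives (I) or (II). If there is one, we push a meridian and a longitude off $\MM$ and exhaust the domain containing them. The holes then form a nested sequence of finite unions of disks. From this one sequence we read off the components of $\MM$, their fillings and the map $\phi$. The construction of $\phi$ as a limit of homeomorphisms is the classical shrinking argument of Bing~\cite{bing} and Brown~\cite{brown}, see~\cite{daverman}, in a particularly easy case.

The proof is in Section~\ref{sec_class}. Two further results of~\cite{kwakkel}, which play no part in it, can also be obtained briefly. We write $\Omega(f)$ for the non-wandering set, and $\omega(z)$, $\alpha(z)$ for the limit sets of a point $z$.

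\begin{cor}[Structure of orbits]\label{cor_orbits}
If $\MM$ is of type I or II, then $\MM=\Omega(f)=\omega(z)=\alpha(z)$ for all $z\in\T^2$. In type II no annulus $\Sigma_k$ is periodic, so there are infinitely many of them.
\end{cor}

\begin{thmb}[Existence of minimal sets]
Each of the types I, II and III occurs for some $f\in\homeo_*(\T^2)$.
\end{thmb}

\section{Classification of minimal sets}\label{sec_class}

\subsection{Preliminary results}

We use the following textbook facts, see~\cite{epstein,fm}.
\begin{itemize}
\item A null-homotopic simple closed curve in $\T^2$ bounds a closed disk, and finitely many disjoint essential ones cut $\T^2$ into annuli. Two closed disks, one in the interior of the other, differ by a collar.
\item A compact subset of a domain (a connected open set) lies in the interior of a compact connected subsurface of that domain.
\item A homeomorphism of $\T^2$ acting trivially on $\pi_1(\T^2)$ is isotopic to the identity.
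\end{itemize}

A \emph{hole} of a compact connected subsurface $S\subset\T^2$ is a closed disk $D$ with $D\cap S=\partial D$. The holes are disjoint and finite in number.

\begin{lem}\label{lem_holes}
The union $S'$ of $S$ and its holes is a closed disk, a closed essential annulus, or $\T^2$.
\end{lem}

\begin{proof}
The subsurface $S'$ is connected and has no holes. So any closed disk bounded by a circle of $\partial S'$ contains $S'$. If there is such a disk $D$, then $S'=D$, because a second boundary circle would bound a disk in $\Int D$, which could not contain $S'$. Otherwise $\partial S'$ is empty, or it consists of essential circles and cuts $\T^2$ into annuli.
\end{proof}

\begin{lem}[Squeezing]\label{lem_squeeze}
Let $D\subset\T^2$ be a closed disk, $A\subset\Int D$ a compact set, and $V\subset\Int D$ a non-empty open set. There is a homeomorphism $g$ of $\T^2$, isotopic to the identity and equal to it outside $D$, with $g(A)\subset V$.
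\end{lem}

\begin{proof}
Identify $D$ with the unit disk so that $0\in V$, and put $g(x)=|x|^tx$ with $t$ large. Decreasing $t$ to $0$ gives the isotopy.
\end{proof}

A \emph{defining sequence} for a compact set $Q\subset\T^2$ is a sequence $(K_n)_{n\geq1}$ of finite unions of disjoint closed disks such that $K_{n+1}\subset\Int K_n$ and $Q=\bigcap_nK_n$. The components of $Q$ are then the sets $\bigcap_nD_n$, where $D_n$ is a disk of $K_n$ and $D_1\supset D_2\supset\cdots$.

\begin{lem}[Shrinking]\label{lem_shrink}
If $Q$ has a defining sequence, there is a continuous surjection $\phi\colon\T^2\to\T^2$, homotopic to the identity, whose point inverses are the components of $Q$ and the single points outside $Q$. The set $\phi(Q)$ is totally disconnected.
\end{lem}

\begin{proof}
Put $h_1=\Id$ and $h_{n+1}=h_n\circ g_n$. Here $g_n$ is the identity outside $K_n$, and in each disk $D$ of $K_n$ it squeezes $D\cap K_{n+1}$ into an open set $V$ with $\diam h_n(V)<1/n$, as in Lemma~\ref{lem_squeeze}.

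Let $\PP_n$ be the partition of $\T^2$ into the disks of $K_n$ and the single points outside $K_n$. For $m\geq n\geq 2$, the map $g_m$ preserves every member of $\PP_n$. Hence
\[
h_m(E)=h_n(E)\quad\text{and}\quad\diam h_n(E)<\frac1{n-1}\qquad(E\in\PP_n).
\]
So the $h_m$ converge uniformly to a map $\phi$ with $\phi(E)\subset h_n(E)$. Like the $h_m$, it is homotopic to the identity, and therefore onto.

The sets $h_n(E)$, $E\in\PP_n$, are disjoint and small. Thus $\phi(z)=\phi(w)$ exactly when $z$ and $w$ lie in the same member of $\PP_n$ for every $n$, that is, when they are equal or lie in the same component of $Q$. Finally, $\phi(Q)\subset h_n(K_n)$, and the components of $h_n(K_n)$ have diameter less than $1/(n-1)$.
\end{proof}

\begin{lem}\label{lem_rotation}
Let $f$ and $\widehat f$ be homeomorphisms of $\T^2$ with $\phi\circ f=\widehat f\circ\phi$, where $\phi$ is continuous and homotopic to the identity. If one of them is non-resonant, so is the other.
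\end{lem}

\begin{proof}
The two maps act in the same way on $\pi_1(\T^2)$, so both are isotopic to the identity. Choose lifts with $\Phi\circ F=\widehat F\circ\Phi$. The map $\Phi$ is onto, and $|\Phi-\Id|$ is bounded by a constant $c$. Hence $\widehat F^n(\Phi(z))-\Phi(z)$ and $F^n(z)-z$ differ by at most $2c$ for all $n$ and $z$, and the rotation sets agree.
\end{proof}

\subsection{Topology of the domains $\Sigma_k$}

Let $f$ and $\MM$ be as in Theorem A. Call a closed disk \emph{admissible} if it meets $\MM$ but its boundary does not.

\begin{lem}\label{lem_none}
If there is no admissible disk, then every component $\Sigma$ of $\T^2\setminus\MM$ is a disk or an essential annulus.
\end{lem}

\begin{proof}
Let $S\subset\Sigma$ be a compact connected subsurface. Its holes are not admissible, so they miss $\MM$ and lie in $\Sigma$. By Lemma~\ref{lem_holes}, $S$ lies in a closed disk or closed essential annulus contained in $\Sigma$. Therefore $\Sigma$ is the union of a sequence of such sets, each in the interior of the next. Either all are disks or, from some point on, all are essential annuli. Each is then obtained from the previous one by attaching collars, so the union is a disk or an essential annulus.
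\end{proof}

A \emph{cross} is the image of $(\T^1\times\{0\})\cup(\{0\}\times\T^1)$ under a homeomorphism of $\T^2$. A cross is a nowhere dense continuum whose complement is a disk. Its loops generate $\pi_1(\T^2)$, so it is unbounded and lies in no disk or annulus, open or closed. In particular, any two crosses meet.

\begin{lem}\label{lem_cross}
If there is an admissible disk, then some component $\Sigma$ of $\T^2\setminus\MM$ contains a cross. The set $Q=\T^2\setminus\Sigma$ has a defining sequence, $f(Q)=Q$, and $\partial Q=\MM$.
\end{lem}

\begin{proof}
The iterates of an admissible disk are admissible, and by minimality their interiors cover $\MM$. So finitely many admissible disks $B_1,\dots,B_r$ cover $\MM$. Start with any cross $X_0$. Given $X_{i-1}$, apply Lemma~\ref{lem_squeeze} in $B_i$ to get a homeomorphism $g$ that squeezes $\MM\cap B_i$ into $(\Int B_i)\setminus X_{i-1}$. The cross $X_i=g^{-1}(X_{i-1})$ satisfies
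\[
X_i\cap\MM=(X_{i-1}\cap\MM)\setminus B_i .
\]
Hence $X=X_r$ misses $\MM$. Let $\Sigma$ be the component of $\T^2\setminus\MM$ containing $X$. The cross $f(X)$ meets $X$, so $f(\Sigma)=\Sigma$. Then $\partial Q=\partial\Sigma$ is a non-empty closed invariant subset of $\MM$, and so equals $\MM$.

Exhaust $\Sigma$ by compact connected subsurfaces $S_n\supset X$ with $S_n\subset\Int S_{n+1}$. As $S_n$ contains a cross, Lemma~\ref{lem_holes} shows that $S_n$ and its holes make up all of $\T^2$. So the sets $K_n=\T^2\setminus\Int S_n$ form a defining sequence for $Q$.
\end{proof}

\begin{lem}\label{lem_components}
With $Q$ as in Lemma~\ref{lem_cross}, the components of $\MM$ are the boundaries $\partial C$ of the components $C$ of $Q$, and $\filled(\partial C)=C$.
\end{lem}

\begin{proof}
A small round disk contained in $Q$ lies in one component of $Q$. Hence $\partial C=C\cap\partial Q=C\cap\MM$, and for the first claim it suffices to show that $\partial C$ is connected. Write $C=\bigcap_nD_n$ with closed disks $D_{n+1}\subset\Int D_n$. The circles $\partial D_n$ miss $C$ and accumulate only on $C$, hence only on $\partial C$. Conversely, a round disk centered at a point of $\partial C$ meets both $D_n$ and its complement for all large $n$, so it meets $\partial D_n$. Thus $\partial C$ is the Hausdorff limit of these circles, and is connected.

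The continuum $C\subset D_1$ is bounded, and its complement is the increasing union of the connected sets $\T^2\setminus D_n$. So $C$ is acyclic. Let $C'$ be any acyclic continuum containing $\partial C$. The connected set $\T^2\setminus C'$ misses $\partial C$, so it is contained in $C$ or disjoint from $C$. In the first case the bounded set $C'$ would contain $\Sigma$, and with it a cross, which is impossible. Hence $C\subset C'$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
If there is no admissible disk, Lemma~\ref{lem_none} gives (I) or (II). Otherwise take $Q$ from Lemma~\ref{lem_cross} and $\phi$ from Lemma~\ref{lem_shrink}. By Lemma~\ref{lem_components}, the components $\Lambda_i$ of $\MM$ are bounded, and the sets $\filled(\Lambda_i)$ are the distinct components of $Q$. So they are disjoint, and the point inverses of $\phi$ are as stated.

Since $f(Q)=Q$, the map $f$ permutes these point inverses. As $\phi$ is a quotient map, there is a homeomorphism $\widehat f$ of $\T^2$ with $\phi\circ f=\widehat f\circ\phi$. It is non-resonant by Lemma~\ref{lem_rotation}. Every component of $Q$ meets $\MM$, so $\phi(Q)=\phi(\MM)$, which is a minimal set of $\widehat f$. This set is infinite because $\widehat f$ has no periodic points, and an infinite minimal set has no isolated points. Being compact and totally disconnected, it is a Cantor set. This gives (III).
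\end{proof}

\begin{rem}
The three types exclude one another. Indeed, in case (III) the Cantor set $\phi(\MM)$ has a neighbourhood $W$ with small components, so all loops in $W$ are null-homotopic in $\T^2$. The same holds in $\phi^{-1}(W)$, since $\phi$ is homotopic to the identity. Take a compact subsurface of $\phi^{-1}(W)$ with $\MM$ in its interior. By Lemma~\ref{lem_holes}, filling the holes of a component that meets $\MM$ gives an admissible disk. So some $\Sigma_k$ contains a cross, which rules out (I) and (II).
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor_orbits}]
Limit sets are non-empty closed invariant subsets of $\Omega(f)$. So for the first claim it suffices to show that the points of each component $\Sigma$ of $\T^2\setminus\MM$ are wandering. This is clear unless $\Sigma$ is periodic, say of least period $N$.

Suppose that such a $\Sigma$ is an essential annulus, with core $\gamma$ of class $v\in\Z^2\setminus\{0\}$. A component $\widetilde\Sigma$ of $p^{-1}(\Sigma)$ contains one lift of $\gamma$ and misses all the others, so it lies in a strip parallel to $v$. It is invariant under $F^N-w$ for some $w\in\Z^2$. Hence $N(\alpha,\beta)-w$ is parallel to $v$, contrary to rational independence. This proves the second claim and shows that $\Sigma$ is a disk.

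By Brouwer's theory~\cite{franks}, an orientation preserving homeomorphism of the plane without fixed points has only wandering points. This applies to $f^N|_\Sigma$. Since $\Sigma,\dots,f^{N-1}(\Sigma)$ are disjoint, the points of $\Sigma$ are also wandering for $f$.
\end{proof}

\section{Existence of minimal sets}

Standard examples suffice for Theorem B. For more elaborate ones, which we do not reconstruct, see~\cite[Section 3]{kwakkel}.

For irrational $\theta$, let $r_\theta$ be the rotation by $\theta$ and $g_\theta$ a Denjoy homeomorphism with this rotation number. It has a Cantor minimal set $Z_\theta$ with wandering gaps. It is semi-conjugate to $r_\theta$ by a degree one map $\pi_\theta$ that collapses the closure of each gap and makes no other identifications.

\begin{proof}[Proof of Theorem B]
We use the following criterion, as in~\cite{kwakkel}. Suppose that a map $\pi$ homotopic to the identity semi-conjugates $f$ to a minimal translation of $\T^2$. Then $f\in\homeo_*(\T^2)$ by Lemma~\ref{lem_rotation}. Every non-empty compact invariant set is mapped onto $\T^2$, so it contains all points $z$ with $\pi^{-1}(\pi(z))=\{z\}$. Hence a non-empty compact invariant set in which such points are dense is minimal.

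Let $1,\alpha,\beta$ be rationally independent. By the criterion, $Z_\alpha\times\T^1$ is a minimal set of type II for $g_\alpha\times r_\beta$, and the Cantor set $Z_\alpha\times Z_\beta$ is a minimal set of type III for $g_\alpha\times g_\beta$.

For type I, let $f$ be the time $t$ map of the suspension flow of $g_\theta$, where $t\notin\Q(\theta)$. It acts on the torus $(\T^1\times\R)/\big((x,s+1)\sim(g_\theta(x),s)\big)$. The map $\pi(x,s)=(\pi_\theta(x)+s\theta,s)$ semi-conjugates $f$ to the minimal translation of $\T^2$ by $(t\theta,t)$. It induces an isomorphism of fundamental groups, so it is homotopic to the identity in suitable coordinates. By the criterion, the suspension of $Z_\theta$ is minimal. Each complementary domain is the flow orbit of a gap $J$, and is homeomorphic to the disk $J\times\R$.
\end{proof}

\section{Concluding remarks}

Non-resonance entered the proof of Theorem A only in its last paragraph. For an arbitrary homeomorphism of $\T^2$, the same argument shows that a proper minimal set is of type I or II, or is collapsed by $\phi$ onto a periodic orbit or a Cantor minimal set of a homeomorphism $\widehat f$. This is the basic trichotomy of~\cite{jkp}. The finer statements of that paper on periodic domains are not addressed here.

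By Corollary~\ref{cor_orbits}, a minimal set of type I or II is unique. Kwakkel asked whether the same is true in type III. It is not: an example of Avila, presented and strengthened by Liu~\cite{liu}, has uncountably many Cantor minimal sets.

\end{document}
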